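# A SHORT PROOF OF THE BINOMIAL APPROXIMATION OF SHORTFALL RISK FOR GAME OPTIONS

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the theorem of Dolinsky and Kifer [*Ann. Appl. Probab.* **18** (2008) 1737–1770] on convergence of binomial shortfall risks to the Black–Scholes shortfall risk for game options with Lipschitz path-dependent payoffs. Their error bound $n^{-1/4}(\ln n)^{3/4}$ is one-sided. The argument given here yields the two-sided bound $n^{-1/4}(\ln n)^{1/2}$, uniformly in the initial capital, and covers their results on lifted hedges and American options as well. It rests on the Skorokhod embedding, one lemma on changing exercise dates, and Carathéodory's theorem.

**1. Introduction.** A game (Israeli) option, introduced by Kifer [8], is an American option which the seller may cancel by paying a penalty. It is specified by a horizon $T$ and two adapted processes $X\ge Y\ge0$, which we take to be discounted. If the seller cancels at time $\sigma$ and the buyer exercises at time $\tau$, the buyer receives
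$$Q(\sigma,\tau)=X_\sigma\mathbb I_{\sigma<\tau}+Y_\tau\mathbb I_{\tau\le\sigma}.$$
A hedge consists of a cancellation time $\sigma$ and a self-financing portfolio with discounted wealth $V\ge0$. Its shortfall risk is $\sup_\tau E(Q(\sigma,\tau)-V_{\sigma\wedge\tau})^+$, computed under the market measure. Write $R(x)$ and $R_n(x)$ for the infimum of this risk over hedges with initial capital $x$, in the Black–Scholes (BS) market and in the $n$-step Cox–Ross–Rubinstein (CRR) market, respectively.

Dolinsky and Kifer [4] proved that $R_n(x)\to R(x)$ and that $R(x)-R_n(x)\le Cn^{-1/4}(\ln n)^{3/4}$. Their proof uses the estimates of [9] and the discrete theory of [3]. For the convergence, they reduce to martingale portfolios, approximate the terminal wealth by a smooth function of finitely many Brownian values, and estimate the resulting stochastic integrals. This gives no rate for $R_n(x)-R(x)$, which they bound only for American options, by a separate convexity argument. The estimate is also one-sided in the extension to barrier options [5] and in the survey [10]. A two-sided estimate was obtained in [6] for markets with transaction costs, where friction bounds the admissible portfolios. To our knowledge, none was available for game options without friction.

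Our proof compares the two markets directly, by two operations on hedges. The first moves a hedge from one set of exercise dates to another by rounding stopping times up. A single lemma does this in every direction we need. The second removes the extra randomness available in the BS market. The seller can use this randomness to make fair bets, which may help because the risk is not convex. However, if exercise is allowed only once in about $\sqrt n$ steps, the binomial tree has exponentially many branches between exercise dates. A Shapley–Folkman argument then shows that the CRR seller can do as well as with the bets, up to an exponentially small error. No portfolio has to be smoothed, and no result on Dynkin games or from [3, 4, 9] is invoked.

Several ideas are borrowed. The embedding, the lifting of hedges, and the rounding of stopping times combined with Jensen's inequality come from [4, 9]. The recursion (4.3) below is a block version of the one in [3, 4]. Dolinsky [2] postpones cancellation while freezing the wealth, and shows that Brownian randomness convexifies the seller's problem; see also Reichlin [12]. Coarse grids for Dynkin games are used in [11]. Lemma 4.2 is a form of the Shapley–Folkman lemma [13], applied in the manner of Aubin and Ekeland [1] and proved along the lines of [14]. What we add is the reduction of the whole problem to the two operations above, and the use of this lemma for the second one.

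Section 2 describes the markets and the embedding and states the results. Section 3 expresses all risks under one measure and derives the single estimate we need. The two operations are carried out in Section 4 and combined in Section 5. Section 6 treats American options.

**2. Preliminaries and main results.** We keep the assumptions of [4]. Let $F_t,\Delta_t$ be nonnegative functionals of a path on $[0,t]$, and put $G_t=F_t+\Delta_t$. With $\|y\|_t=\sup_{u\le t}|y_u|$, assume that for some $L\ge1$, all $s\le t$ and all bounded Borel paths $y,y'$,
$$|F_t(y)-F_t(y')|+|\Delta_t(y)-\Delta_t(y')|\le L(t+1)\|y-y'\|_t,\tag{2.1}$$
$$|F_t(y)-F_s(y)|+|\Delta_t(y)-\Delta_s(y)|\le L\Big((t-s)(1+\|y\|_t)+\sup_{s\le u\le t}|y_u-y_s|\Big).\tag{2.2}$$

It is convenient to build the BS market from its martingale measure $\tilde P$. Let $\tilde B_t$, $t\ge0$, be a standard Brownian motion under $\tilde P$, with augmented filtration $\{\mathcal F_t\}$. Given an interest rate $r$, a volatility $\kappa>0$ and $S_0>0$, the stock price and its discounted value are
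$$S_t=e^{rt}\tilde S_t,\qquad \tilde S_t=S_0e^{\kappa W_t},\qquad\text{where } W_t=\tilde B_t-\kappa t/2.$$
Given $\mu\in\mathbb R$, the market measure is $dP=Z_T\,d\tilde P$ on $\mathcal F_T$, where $Z$ is the $\tilde P$-martingale
$$Z_t=e^{aW_t-bt},\qquad a=\mu/\kappa,\qquad b=a(a-\kappa)/2.$$
Under $P$ the process $W$ is a Brownian motion with drift $\mu/\kappa-\kappa/2$ on $[0,T]$, so this is the model of [4]. The discounted payoffs are $Y_t=e^{-rt}F_t(S)$ and $X_t=e^{-rt}G_t(S)$.

An admissible portfolio $\pi$ with capital $x\ge0$ is given by a progressively measurable stock position $\gamma$ with $\int_0^T(\gamma_tS_t)^2dt<\infty$, whose discounted wealth $V^\pi_t=x+\int_0^t\gamma_u\,d\tilde S_u$ is nonnegative. We keep $V^\pi$ constant after $T$. As a nonnegative local martingale, it is a $\tilde P$-supermartingale. With $\sigma,\tau$ ranging over stopping times in $[0,T]$, set
$$R(\pi,\sigma)=\sup_\tau E\big(Q(\sigma,\tau)-V^\pi_{\sigma\wedge\tau}\big)^+,\qquad R(x)=\inf_{\pi,\sigma}R(\pi,\sigma),$$
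where the infimum is over hedges with capital $x$.

For the $n$-step CRR market put $h=\sqrt{T/n}$ and $t_k=kT/n$. Let $\xi_1,\dots,\xi_n$ be independent signs, $\mathcal G_k=\sigma(\xi_1,\dots,\xi_k)$ and $W^n_k=h(\xi_1+\dots+\xi_k)$. A sign equals $1$ with probability
$$p^{(n)}=\big(1+e^{(\kappa-2a)h}\big)^{-1}\qquad\text{or}\qquad\tilde p^{(n)}=\big(1+e^{\kappa h}\big)^{-1}$$
under the market measure $P_n$ or the martingale measure, respectively. The stock price is $S^n_t=S_0\exp(rt_k+\kappa W^n_k)$ with $k=[nt/T]$. The discounted payoffs are $Y^n_k=e^{-rt_k}F_{t_k}(S^n)$ and $X^n_k=e^{-rt_k}G_{t_k}(S^n)$.

An admissible CRR portfolio $\pi$ holds a $\mathcal G_{k-1}$-measurable number $\gamma_k$ of shares during step $k$ and has discounted wealth $V^\pi_k\ge0$. Since this market is complete, these wealth processes are exactly the nonnegative $\{\mathcal G_k\}$-martingales under the martingale measure. With $\zeta,\eta$ ranging over $\{\mathcal G_k\}$-stopping times in $\{0,\dots,n\}$, set
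$$R_n(\pi,\zeta)=\max_\eta E_n\big(X^n_\zeta\mathbb I_{\zeta<\eta}+Y^n_\eta\mathbb I_{\eta\le\zeta}-V^\pi_{\zeta\wedge\eta}\big)^+,\qquad R_n(x)=\inf_{\pi,\zeta}R_n(\pi,\zeta).$$
The last infimum is attained, because the wealth processes with capital $x$ form a compact set and there are finitely many stopping times.

Throughout,
$$\varepsilon_n=n^{-1/4}(\ln n)^{1/2},$$
and $C$ denotes constants which depend only on $T,r,\kappa,\mu,S_0,L$ and $G_0(S)$.

THEOREM 2.1. *For all $x\ge0$ and $n\ge2$,*
$$|R(x)-R_n(x)|\le C\varepsilon_n.$$
*In particular, $R_n(x)\to R(x)$ and $R(x)\le R_n(x)+Cn^{-1/4}(\ln n)^{3/4}$.*

The second sentence is Theorem 2.1 of [4]. The restriction $n\ge2$ has to be understood there too, since the error term vanishes at $n=1$.

To place the CRR market on the Brownian space, define
$$\theta_0=0,\qquad\theta_{k+1}=\inf\{t>\theta_k:|W_t-W_{\theta_k}|=h\},\qquad\xi_{k+1}=(W_{\theta_{k+1}}-W_{\theta_k})/h.$$
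By the strong Markov property, the pairs $(\theta_{k+1}-\theta_k,\xi_{k+1})$ are identically distributed under $\tilde P$, and each is independent of the corresponding $\mathcal F_{\theta_k}$. Stopping the martingale $\tilde S$ at $\theta_1$ gives $\tilde P(\xi_1=1)=\tilde p^{(n)}$. From now on the CRR market is driven by these signs, so that $W^n_k=W_{\theta_k}$ and $\mathcal G_k\subset\mathcal F_{\theta_k}$.

Given a CRR hedge $(\pi,\zeta)$ with capital $x$, let
$$\hat V^\pi_t=x+\sum_{k=1}^n\gamma_k\big(\tilde S_{t\wedge\theta_k}-\tilde S_{t\wedge\theta_{k-1}}\big),\qquad t\ge0.$$
This is a bounded continuous $\tilde P$-martingale. It equals $V^\pi_k$ at $\theta_k$ and is constant after $\theta_n$, so it is nonnegative. On $[0,T]$ it is therefore the wealth of an admissible BS portfolio, denoted by $\psi_n(\pi)$. Put $\phi_n(\zeta)=\theta_\zeta\wedge T$ if $\zeta<n$, and $\phi_n(\zeta)=T$ if $\zeta=n$. The next result contains Theorem 2.2 of [4] and adds a rate to it.

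THEOREM 2.2. *If $n\ge2$ and $(\pi,\zeta)$ is an optimal CRR hedge with capital $x$, then*
$$R(x)\le R(\psi_n(\pi),\phi_n(\zeta))\le R(x)+C\varepsilon_n.$$

**3. Risk representation and the embedding estimate.** From here on, expectations, norms and martingales refer to $\tilde P$, and the market measures enter only through their densities.

A sign $\xi$ has probability $e^{ch\xi}/(2\cosh ch)$, where $c=a-\kappa/2$ under $P_n$ and $c=-\kappa/2$ under $\tilde P$. Hence the density of $P_n$ on $\mathcal G_k$ is
$$Z^n_k=e^{aW^n_k-b_nt_k},\qquad b_n=\frac1{h^2}\ln\frac{\cosh((a-\kappa/2)h)}{\cosh(\kappa h/2)}=b+O(1/n).\tag{3.1}$$
By (2.1) and (2.2), $G_t(y)\le C(1+\|y\|_t)$ for $t\le T$ and paths starting at $S_0$. Since $|W^n_k|\le\sqrt{nT}$, there is a constant $c_0>0$ such that
$$Z^n_kX^n_k\le K:=e^{c_0\sqrt n}\qquad\text{for all }k\le n.$$
Each value of a sign has probability at most $q=(1+e^{-\kappa\sqrt T})^{-1}<1$. Fix a constant $c_1$ with $q^{c_1}\le e^{-c_0-1}$ and put $m=\lceil c_1\sqrt n\rceil$. Then
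$$Kq^m\le e^{-\sqrt n}.\tag{3.2}$$
We may assume that $m\le n$. This excludes only finitely many $n$, and for those the theorems hold with a large $C$, because every risk is bounded by $K$ or by $E\sup_{t\le T}X_t$.

Split the $n$ steps into $N=[n/m]$ blocks by setting $k_j=jm$ for $j<N$ and $k_N=n$. Each block has between $m$ and $2m$ steps. We consider three *schedules* of exercise dates:
$$\mathbb T_B=[0,T],\qquad\mathbb T_n=\{\theta_0,\theta_1,\dots,\theta_n\},\qquad\mathbb T_c=\{\theta_{k_0},\theta_{k_1},\dots,\theta_{k_N}\}.$$
Each schedule attaches to each of its dates two loss functions $f\le g$ of the wealth $v\ge0$:
$$\begin{aligned}
f_t(v)&=Z_t(Y_t-v)^+,&g_t(v)&=Z_t(X_t-v)^+&&\text{in }\mathbb T_B,\\
f_{\theta_k}(v)&=Z^n_k(Y^n_k-v)^+,&g_{\theta_k}(v)&=Z^n_k(X^n_k-v)^+&&\text{in }\mathbb T_n\text{ and }\mathbb T_c.
\end{aligned}$$
They are convex and nonincreasing in $v$.

For a schedule $\mathbb T$, a *$\mathbb T$-time* is an $\{\mathcal F_t\}$-stopping time with values in $\mathbb T$. A *$\mathbb T$-hedge* with capital $x$ is a pair $(V,\sigma)$, where $V$ is a nonnegative continuous supermartingale with $V_0=x$ and $\sigma$ is a $\mathbb T$-time. Its risk is
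$$\mathcal R_{\mathbb T}(V,\sigma)=\sup_\tau\tilde E\,\ell_{\sigma,\tau}(V_{\sigma\wedge\tau}),\qquad\ell_{\sigma,\tau}=g_\sigma\mathbb I_{\sigma<\tau}+f_\tau\mathbb I_{\tau\le\sigma},$$
where $\tau$ ranges over $\mathbb T$-times. The random function $\ell_{\sigma,\tau}$ is $\mathcal F_{\sigma\wedge\tau}$-measurable, and the risk depends on $V$ only through its values on $[0,\sigma]$.

LEMMA 3.1. *For BS hedges $(\pi,\sigma)$ and CRR hedges $(\pi,\zeta)$, respectively,*
$$R(\pi,\sigma)=\mathcal R_{\mathbb T_B}(V^\pi,\sigma),\qquad R_n(\pi,\zeta)=\mathcal R_{\mathbb T_n}(\hat V^\pi,\theta_\zeta).$$

PROOF. The first identity is the change of measure on $\mathcal F_{\sigma\wedge\tau}$. By the same change of measure, $R_n(\pi,\zeta)$ is the value of optimally stopping the $\{\mathcal G_k\}$-adapted sequence $\ell_{\theta_\zeta,\theta_k}(V^\pi_{\zeta\wedge k})$, $k\le n$, in the filtration $\{\mathcal G_k\}$. The right side of the second identity is the value of the same problem in the filtration $\{\mathcal F_{\theta_k}\}$. Since $\xi_{k+1}$ is independent of $\mathcal F_{\theta_k}$, a $\mathcal G_{k+1}$-measurable variable has the same conditional expectation given $\mathcal G_k$ as given $\mathcal F_{\theta_k}$. By backward induction the two Snell envelopes coincide. □

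Set
$$\Theta=2\max_{k\le n}|\theta_k-t_k|+2mT/n.$$
Consecutive dates of $\mathbb T_n$ or $\mathbb T_c$ differ by at most $\Theta$, and so do the last dates of any two schedules.

LEMMA 3.2. *There is a random variable $D$ with $\tilde ED\le C\varepsilon_n$ which has the following property. Let $\mathbb T,\mathbb T'$ be schedules with losses $f,g$ and $f',g'$. If $t\in\mathbb T$, $t'\in\mathbb T'$ and $|t-t'|\le\Theta$, then*
$$|f_t(v)-f'_{t'}(v)|\le D\quad\text{and}\quad|g_t(v)-g'_{t'}(v)|\le D\qquad\text{for all }v\ge0.$$

PROOF. Let $\omega$ be the modulus of continuity of $W$ on $[0,2T]$, and let $\Lambda=\max(\|W\|_T,\max_{k\le n}|W^n_k|)$. We first show that one can take
$$D=Ce^{C\Lambda}\big(\Theta+\omega(\Theta)\big).$$
Write $\alpha\approx\beta$ if $|\alpha-\beta|$ has a bound of this form. All stock prices, densities and payoffs of the two markets are at most $Ce^{C\Lambda}$, so the claim is trivial when $\Theta>T$. Assume $\Theta\le T$, which implies $\theta_n\le2T$.

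If $s,t\in[0,T]$ and $|s-t|\le\Theta$, then $S_s\approx S_t$, and (2.2) gives, componentwise,
$$(Z_s,X_s,Y_s)\approx(Z_t,X_t,Y_t).\tag{3.3}$$
If $t\le T$ and $k=[nt/T]$, then $|\theta_k-t|\le\Theta$, and so $|W^n_k-W_t|\le\omega(\Theta)$. Thus $\|S^n-S\|_T\approx0$. Now (2.1), (3.1) and (3.3) give
$$(Z^n_k,X^n_k,Y^n_k)\approx(Z_{t_k},X_{t_k},Y_{t_k})\approx(Z_{\theta_k\wedge T},X_{\theta_k\wedge T},Y_{\theta_k\wedge T}).$$
So the density and payoffs at a date $t$ of any schedule are $\approx$ those of the BS market at time $t\wedge T$. The claim follows from (3.3) and the inequality
$$|z(c-v)^+-z'(c'-v)^+|\le|z-z'|\,c+z'|c-c'|\qquad(z,z',c,c',v\ge0).$$

By subadditivity, $\omega(\Theta)\le(1+\Theta\sqrt n)\,\omega(n^{-1/2})$. Hölder's inequality therefore reduces $\tilde ED\le C\varepsilon_n$ to the three bounds
$$\sup_n\|e^{C\Lambda}\|_{L^2}<\infty,\qquad\|\Theta\|_{L^4}\le Cn^{-1/2},\qquad\|\omega(n^{-1/2})\|_{L^4}\le C\varepsilon_n.$$

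For the first, note that $\tilde E\xi_1=-\tanh(\kappa h/2)$, so $|\tilde EW^n_k|\le\kappa T/2$. Hoeffding's maximal inequality for the centered walk and the reflection principle for $\tilde B$ give $\tilde P(\Lambda>\kappa T/2+z)\le4e^{-z^2/(2T)}$ for $z>0$.

For the second, observe that on $\{\theta_1>jh^2\}$ the first $j$ increments of $\tilde B$ over intervals of length $h^2$ all exceed $-2h$. These are independent events whose probability is an absolute constant less than $1$. Hence $\|\theta_1\|_{L^4}\le Ch^2$. Wald's identity $\tilde E\tilde B_{\theta_1}=0$ gives
$$\tilde E\theta_1=(2h/\kappa)\tanh(\kappa h/2)=h^2+O(h^4).$$
By Doob's inequality and the fourth moment bound for centered i.i.d. sums,
$$\Big\|\max_{k\le n}|\theta_k-t_k|\Big\|_{L^4}\le C\sqrt n\,h^2+Cnh^4\le Cn^{-1/2}.$$
Also $m/n\le Cn^{-1/2}$.

For the third, put $\delta=n^{-1/2}$ and note that
$$\omega(\delta)\le2\max_{0\le i\le2T/\delta}\ \sup_{t\le2\delta}|W_{i\delta+t}-W_{i\delta}|.$$
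For $p\ge4$, each supremum has $L^p$-norm at most $C\sqrt{p\delta}$, by Doob's inequality and the Gaussian moment bound. Thus $\|\omega(\delta)\|_{L^4}\le C(1+2T/\delta)^{1/p}\sqrt{p\delta}$. Take $p=4+\ln n$. □

**4. Two operations on hedges.** Let $\mathbb T$ be a schedule with last date $T_*$. For a stopping time $\rho\le\infty$, denote by $\lceil\rho\rceil_{\mathbb T}$ the first date of $\mathbb T$ which is not less than $\rho\wedge T_*$. This is a $\mathbb T$-time: for $\mathbb T_B$ it equals $\rho\wedge T$, and for the other schedules it suffices to note that $\{\rho\le\theta_k\}\in\mathcal F_{\theta_k}$.

We use optional sampling in the following form [7, Chapter 7]. If $V$ is a nonnegative continuous supermartingale and $\rho,\rho'$ are finite stopping times, then $\tilde E(V_\rho\mid\mathcal F_{\rho'})\le V_{\rho\wedge\rho'}$.

LEMMA 4.1. *Let $\mathbb T,\mathbb T'$ be schedules with last dates $T_*,T'_*$, and let $(V,\sigma)$ be a $\mathbb T$-hedge. Put $\sigma'=\lceil\sigma\rceil_{\mathbb T'}$ on $\{\sigma<T_*\}$ and $\sigma'=T'_*$ on $\{\sigma=T_*\}$. Then*
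$$\mathcal R_{\mathbb T'}(V_{\cdot\wedge\sigma},\sigma')\le\mathcal R_{\mathbb T}(V,\sigma)+C\varepsilon_n.$$

PROOF. The time $\sigma'$ is the rounding of the stopping time which equals $\sigma$ on $\{\sigma<T_*\}$ and $\infty$ elsewhere. Hence it is a $\mathbb T'$-time. Given a $\mathbb T'$-time $\tau'$, set
$$\tau=\lceil\tau'\rceil_{\mathbb T},\qquad\rho=\sigma\wedge\tau,\qquad\rho'=\sigma'\wedge\tau'.$$
Both $|\sigma-\sigma'|$ and $|\tau-\tau'|$ are at most $\Theta$, so $|\rho-\rho'|\le\Theta$.

If $\sigma'<\tau'$, then $\sigma'<T'_*$. This forces $\sigma<T_*$ and $\sigma\le\sigma'$, whence $\sigma<\tau'\wedge T_*\le\tau$. In other words, whenever the penalty is paid in $\mathbb T'$, it is paid in $\mathbb T$. Since $f\le g$, Lemma 3.2 yields
$$\ell'_{\sigma',\tau'}(v)\le\ell_{\sigma,\tau}(v)+D\qquad\text{for all }v\ge0,\tag{4.1}$$
where $\ell'$ is the loss in $\mathbb T'$.

Next, $\sigma\wedge\rho'\le T_*\wedge\tau'\le\tau$, so $\sigma\wedge\rho'=\rho\wedge\rho'$. Optional sampling gives $V_{\sigma\wedge\rho'}\ge\tilde E(V_\rho\mid\mathcal F_{\rho'})$. The function $\ell'_{\sigma',\tau'}$ is $\mathcal F_{\rho'}$-measurable, convex and nonincreasing. By Jensen's inequality and (4.1),
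$$\tilde E\,\ell'_{\sigma',\tau'}(V_{\sigma\wedge\rho'})\le\tilde E\,\ell'_{\sigma',\tau'}(V_\rho)\le\tilde E\,\ell_{\sigma,\tau}(V_\rho)+\tilde ED.$$
Take the supremum over $\tau'$. □

The next lemma says that when every outcome is unlikely, a randomized allocation of wealth among the outcomes can be replaced by a deterministic one at little cost.

LEMMA 4.2. *Let $I$ take finitely many values $w$, with probabilities $p_w>0$. Let $U\ge0$ be an integrable random variable on the same space, and let $\varphi_w:[0,\infty)\to[0,K]$ be Borel functions. Then there are numbers $v_w\ge0$ such that*
$$\sum_wp_wv_w\le\mathbb EU,\qquad\sum_wp_w\varphi_w(v_w)\le\mathbb E\varphi_I(U)+2K\max_wp_w.\tag{4.2}$$

PROOF. The mean of an integrable random vector lies in the convex hull of any set containing its values. (Otherwise a hyperplane through the mean has the set on one side. The vector then lies in this hyperplane almost surely, and one concludes by induction on the dimension.)

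Suppose $I$ takes $l$ values, and let $\mathbf e_w$ be the unit vectors of $\mathbb R^l$. The points $(v,\varphi_w(v),\mathbf e_w)$ lie in an affine space of dimension $l+1$. By the preceding remark and Carathéodory's theorem, the vector
$$\mathbb E(U,\varphi_I(U),\mathbf e_I)=\big(\mathbb EU,\ \mathbb E\varphi_I(U),\ (p_w)_w\big)$$
is a convex combination of at most $l+2$ of these points. The points with index $w$ have total weight $p_w>0$. Thus every index occurs, and all but at most two occur exactly once.

If $w$ occurs once, let $v_w$ be the first coordinate of its point. For the other indices put $v_w=0$. Since all coordinates are nonnegative and $\varphi_w(0)\le K$, we obtain (4.2). □

LEMMA 4.3. *For every $\mathbb T_c$-hedge $(V,\sigma)$ with capital $x$ there is a CRR hedge $(\pi,\zeta)$ with capital $x$ such that $\zeta\in\{k_0,\dots,k_N\}$ and*
$$\mathcal R_{\mathbb T_c}(\hat V^\pi,\theta_\zeta)\le\mathcal R_{\mathbb T_c}(V,\sigma)+4ne^{-\sqrt n}.$$

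PROOF. Label the dates of $\mathbb T_c$ by $j=0,\dots,N$. Write $f_j,g_j$ for the losses and $\mathcal H_j=\mathcal F_{\theta_{k_j}}$, and identify $\mathbb T_c$-times with $\{\mathcal H_j\}$-stopping times. The block of signs $I_j=(\xi_{k_j+1},\dots,\xi_{k_{j+1}})$ is independent of $\mathcal H_j$ and takes each value $w$ with probability $p_w\le q^m$. Put $\delta=2e^{-\sqrt n}$.

Define functions $J_j$ of the wealth and of the first $k_j$ signs by $J_N=f_N$ and
$$\begin{aligned}
J_j(v)&=\min\big(g_j(v),\max(f_j(v),A_j(v))\big),\\
A_j(v)&=\inf\Big\{\sum_wp_wJ_{j+1}(w;v_w):\ v_w\ge0,\ \sum_wp_wv_w\le v\Big\}.
\end{aligned}\tag{4.3}$$
Here the first $k_j$ signs are suppressed, and $J_{j+1}(w;\cdot)$ is $J_{j+1}$ when the next block equals $w$. These functions are nonincreasing in $v$, hence Borel, and $0\le f_j\le J_j\le g_j\le K$. We compare both risks with $J_0(x)$.

*The given hedge.* Let $U_j=V_{\theta_{k_j}}$, so that $\tilde E(U_{j+1}\mid\mathcal H_j)\le U_j$. Apply Lemma 4.2 to the conditional law of $(I_j,U_{j+1})$ given $\mathcal H_j$, with $\varphi_w=J_{j+1}(w;\cdot)$. In view of (3.2), we get
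$$A_j(U_j)\le\tilde E\big(J_{j+1}(U_{j+1})\mid\mathcal H_j\big)+\delta\qquad\text{a.s.}$$
Let the buyer stop at $\tau=\min\{j:J_j(U_j)=f_j(U_j)\}\le N$. On $\{j<\tau\}$ we have $J_j(U_j)\le A_j(U_j)$, so $J_j(U_j)+j\delta$ stopped at $\tau$ is a submartingale. Moreover, $\ell_{\sigma,\tau}(U_{\sigma\wedge\tau})\ge J_{\sigma\wedge\tau}(U_{\sigma\wedge\tau})$, by the choice of $\tau$ and because $g_j\ge J_j$. Hence
$$\mathcal R_{\mathbb T_c}(V,\sigma)\ge J_0(x)-N\delta.\tag{4.4}$$

*The CRR hedge.* Put $M_0=x$. Given $M_j$, a function of the first $k_j$ signs, choose for each value of these signs an allocation $(v_w)$ within $\delta$ of the infimum $A_j(M_j)$. Increasing the $v_w$ if necessary, we may assume that $\sum_wp_wv_w=M_j$. Put $M_{j+1}=v_{I_j}$. Then $M$ is a nonnegative martingale, and the CRR portfolio $\pi$ replicating $M_N$ is admissible and satisfies $V^\pi_{k_j}=M_j$.

Let $\nu=N\wedge\min\{j:J_j(M_j)=g_j(M_j)\}$ and $\zeta=k_\nu$, which is a $\{\mathcal G_k\}$-stopping time. On $\{j<\nu\}$,
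$$J_j(M_j)\ge A_j(M_j)\ge\tilde E\big(J_{j+1}(M_{j+1})\mid\mathcal H_j\big)-\delta,$$
so $J_j(M_j)-j\delta$ stopped at $\nu$ is a supermartingale. For every $\mathbb T_c$-time $\eta$ we have $\ell_{\nu,\eta}(M_{\nu\wedge\eta})\le J_{\nu\wedge\eta}(M_{\nu\wedge\eta})$, by the choice of $\nu$ and because $f_j\le J_j$. Hence
$$\mathcal R_{\mathbb T_c}(\hat V^\pi,\theta_\zeta)\le J_0(x)+N\delta.$$
Together with (4.4) and $N\le n$, this proves the lemma. □

**5. Proof of the main results.** Let $(\pi,\zeta)$ be a CRR hedge with capital $x$. Apply Lemma 4.1 to $(\hat V^\pi,\theta_\zeta)$, passing from $\mathbb T_n$ to $\mathbb T_B$. The new cancellation time is $\phi_n(\zeta)$. Stopping $\hat V^\pi$ at $\theta_\zeta$ does not change it on $[0,\phi_n(\zeta)]$: either $\phi_n(\zeta)\le\theta_\zeta$, or $\zeta=n$ and $\hat V^\pi$ is already constant after $\theta_\zeta$. By Lemma 3.1,
$$R(x)\le R(\psi_n(\pi),\phi_n(\zeta))\le R_n(\pi,\zeta)+C\varepsilon_n.\tag{5.1}$$

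Conversely, let $(\pi_0,\sigma)$ be a BS hedge with capital $x$. Move it from $\mathbb T_B$ to $\mathbb T_c$ by Lemma 4.1, and then apply Lemma 4.3. We obtain a CRR hedge $(\pi,\zeta)$ with capital $x$ such that $\theta_\zeta$ is a $\mathbb T_c$-time and
$$\mathcal R_{\mathbb T_c}(\hat V^\pi,\theta_\zeta)\le R(\pi_0,\sigma)+C\varepsilon_n+4ne^{-\sqrt n}.$$
Apply Lemma 4.1 once more, from $\mathbb T_c$ to $\mathbb T_n$. Since $\mathbb T_c\subset\mathbb T_n$ and both end at $\theta_n$, neither the cancellation time nor the wealth up to that time changes. By Lemma 3.1 and the bound $ne^{-\sqrt n}\le C\varepsilon_n$,
$$R_n(x)\le R_n(\pi,\zeta)=\mathcal R_{\mathbb T_n}(\hat V^\pi,\theta_\zeta)\le R(\pi_0,\sigma)+C\varepsilon_n.$$
Taking the infimum over $(\pi_0,\sigma)$ gives
$$R_n(x)\le R(x)+C\varepsilon_n.\tag{5.2}$$
Theorems 2.1 and 2.2 follow from (5.2) and from (5.1) applied to an optimal CRR hedge. □

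**6. The case of American options.** For an American option with payoff $F$, take $\Delta=0$ and allow only the cancellation times $\sigma=T$ and $\zeta=n$. The risks become $\sup_\tau E(Y_\tau-V^\pi_\tau)^+$ and its CRR analogue. The following statement contains Theorems 6.1 and 6.3 of [4].

THEOREM 6.1. *Theorems 2.1 and 2.2 hold for American options.*

PROOF. Lemma 4.1 sends cancellation at the last date to cancellation at the last date. In Lemma 4.3, replace the first line of (4.3) by $J_j=\max(f_j,A_j)$ and take $\nu=N$. We still have $f_j\le J_j\le K$. The comparisons of $J_j$ with $g_j$ were needed only on the events $\{\sigma<\tau\}$ and $\{\nu<\eta\}$, which are now empty. Section 5 therefore applies unchanged. □

## REFERENCES

[1] AUBIN, J.-P. and EKELAND, I. (1976). Estimates of the duality gap in nonconvex optimization. *Math. Oper. Res.* **1** 225–245.

[2] DOLINSKY, Y. (2020). On shortfall risk minimization for game options. arXiv:2002.01528.

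[3] DOLINSKY, Y. and KIFER, Y. (2007). Hedging with risk for game options in discrete time. *Stochastics* **79** 169–195.

[4] DOLINSKY, Y. and KIFER, Y. (2008). Binomial approximations of shortfall risk for game options. *Ann. Appl. Probab.* **18** 1737–1770.

[5] DOLINSKY, Y. and KIFER, Y. (2011). Binomial approximations for barrier options of Israeli style. *Annals of the International Society of Dynamic Games* **11** 447–467.

[6] DOLINSKY, Y. and KIFER, Y. (2016). Risk minimization for game options in markets imposing minimal transaction costs. *Adv. in Appl. Probab.* **48** 926–946.

[7] KALLENBERG, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer, New York.

[8] KIFER, Y. (2000). Game options. *Finance Stoch.* **4** 443–463.

[9] KIFER, Y. (2006). Error estimates for binomial approximations of game options. *Ann. Appl. Probab.* **16** 984–1033. Corrections: arXiv:math/0702423 and, with Y. Dolinsky, *Ann. Appl. Probab.* **18** (2008) 1271–1277.

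[10] KIFER, Y. (2012). Dynkin games and Israeli options. arXiv:1209.1791.

[11] KIFER, Y. (2020). Error estimates for discrete approximations of game options with multivariate diffusion asset prices. arXiv:2012.01257.

[12] REICHLIN, C. (2013). Utility maximization with a given pricing measure when the utility is not necessarily concave. *Math. Financ. Econ.* **7** 531–556.

[13] STARR, R. M. (1969). Quasi-equilibria in markets with non-convex preferences. *Econometrica* **37** 25–38.

[14] ZHOU, L. (1993). A simple proof of the Shapley–Folkman theorem. *Econom. Theory* **3** 371–372.
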